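\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Cost}{\mathtt{cost}}
\newcommand{\Gap}{\mathtt{gap}}
\newcommand{\Val}{\mathtt{val}}
\newcommand{\Bit}{\mathtt{bit}}
\newcommand{\Code}{\mathtt{code}}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\store}{\mathsf{store}}
\newcommand{\wait}{\mathsf{wait}}
\newcommand{\chk}{\mathsf{check}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal Determinization of Discounted-Sum Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nondeterministic discounted-sum automaton (NDA) assigns to a word the least discounted sum of the weights along a run on it. Boker and Henzinger proved that a complete NDA with an integral discount factor $\lambda$, $n$ states, and integer weights at most $m$ apart can be determinized with $O(m)^n$ states. Their lower bound for the combination of $m$ and $n$ uses an alphabet of comparable size, and they left the blow-up over smaller alphabets open.

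We show that over a fixed alphabet of $s\geq2$ letters the blow-up is
$\Theta(2^n m^{\log_\lambda s})$. Thus the cost is that of the subset construction times a polynomial in the weights, whose degree does not depend on $n$. More generally, the blow-up is $\Theta(2^n m^{d\log_\lambda s})$ when $\lambda$ is a Pisot number of degree $d$. For every other real $\lambda>1$, and every $s>\lambda$, some NDA over $s$ letters cannot be determinized. We also treat growing alphabets, including those of linear size that Boker and Henzinger asked about, and give the exact blow-up for integral factors and rich alphabets.

The results apply to finite words and to infinite words alike.
\end{abstract}

\maketitle

\section{Introduction}

Discounted-sum automata are quantitative specifications in which early events count more than late ones. A nondeterministic such automaton (NDA) has weights on its transitions and a discount factor $\lambda>1$. The $j$th weight of a run is divided by $\lambda^j$, and a word gets the value of its cheapest run. Tasks such as comparing two specifications are easy for deterministic automata (DDAs) \cite{CDH10}, so it is important to know when an NDA can be determinized, and at what cost.

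Boker and Henzinger \cite{BH14} proved that, among the rational discount factors, determinization of complete NDAs is always possible exactly for the integers. Their construction records, for each of the $n$ states, how far it lags behind the best run. If the weights are integers at most $m$ apart, each lag has $O(m)$ relevant values, which gives $O(m)^n$ states.\footnote{The bound is stated there as $m^n$. For $\lambda=2$ it needs a slight adjustment; Proposition~\ref{prop:Rich} gives the exact value.} They showed that a blow-up of this form is needed over an alphabet with about as many letters. For fixed alphabets their lower bound is of order $\max(2^n,m)$, and they posed the case of alphabets of size linear in $m$ and $n$ as an open problem.

We determine the blow-up as a function of the alphabet size $s$. Fix an integer $\lambda\geq2$ and $s\geq2$. For all $n$ and $m$ above a constant, the number of states needed in the worst case is
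\[
\Theta\big(2^n\cdot m^{\log_\lambda s}\big).
\]
For example, with two letters and $\lambda=2$, fewer than $4m\cdot2^n$ states always suffice, and this is optimal up to a constant factor. With two letters and $\lambda>2$, the dependency on $m$ is even sublinear.

The result extends beyond the integers. A \emph{Pisot number} is a real algebraic integer $\lambda>1$ whose other conjugates have modulus less than $1$. The golden ratio is an example, and the Pisot numbers of degree $1$ are the integers above $1$. For a Pisot factor of degree $d$, the blow-up is $\Theta(2^nm^{d\log_\lambda s})$ (Theorems~\ref{thm:Upper} and~\ref{thm:Lower}).

The bounds are uniform in $s$, so they also apply to growing alphabets. For every Pisot factor and all alphabet sizes, the blow-up is $2^{\Theta(n+\min(n,\log s)\log m)}$ (Corollary~\ref{cor:All}). For an integral factor and $s\geq\sqrt m$, which includes the linear alphabets of \cite{BH14}, it is
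\[
2^n\cdot\min(s,\lambda^{n-1})^{\log_\lambda m\pm O(1)}
\]
(Corollary~\ref{cor:Linear}). For rich alphabets we obtain the exact number (Proposition~\ref{prop:Rich}).

The upper bound (Section~\ref{sec:Upper}) comes from showing that very few vectors of lags are reachable. Distinct lags are separated from each other, and each letter multiplies their distance by $\lambda$. After $L=d\log_\lambda m+O(1)$ letters, this distance exceeds the whole relevant range. Consequently, once the last $L$ letters are known, each state contributes a single bit: whether an almost optimal run visited it $L$ steps ago. The deterministic automaton is in effect a subset construction that runs $L$ letters late.

For the lower bound (Section~\ref{sec:Lower}), we force a DDA to remember an arbitrary subset together with a constant fraction of all words of length $L$. The difficulty is that no letter can be reserved for control, as this would lower the exponent of $m$. We use a marker of about $\log_s L$ letters, recognized by the weights rather than by the states. The marker still costs a factor of $L$, which we win back by letting the stored word circulate through its rotations.

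In Section~\ref{sec:NonPisot} we show that if $\lambda$ is not a Pisot number, then determinization fails over every alphabet with more than $\lambda$ letters. We do not settle non-Pisot factors over fewer than $\lambda$ letters. That case is tied to the open target discounted-sum problem (Remark~\ref{rem:TDS}).

\subsection*{Related work}
The notion of a gap, the construction of Section~\ref{sec:Construction}, and the method of Lemma~\ref{lem:Distinguish} are from \cite{BH14}, which builds on \cite{CDH10}. Boker and Hefetz \cite{BH25} extend the construction to automata with several discount factors, and bound the blow-up of algebraic operations. Almagor and Dafni \cite{AD24} decide whether an incomplete integral NDA is determinizable. Comparator automata \cite{BCV22} give another route to comparing integral NDAs. For nonintegral rational factors, the decidability of universality is still open \cite{Bok26}. We know of no earlier determinization bound that is polynomial in $m$ with a degree independent of $n$.

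The connection between Pisot numbers and finite automata is classical \cite{Fro92,BF94,FP18}. We use Garsia's separation lemma \cite{Gar62}, and a density theorem of Feng \cite{Fen16} that builds on work of Akiyama and Komornik \cite{AK13}. NDAs with real discount factors were studied by Boker \cite{Bok24}, to whom, as far as we know, the determinizability of Pisot NDAs is due. We did not have access to the text of \cite{Bok24}, and claim no priority for the qualitative distinction between Pisot and non-Pisot factors. Our contribution is the quantitative bounds. Counting words with a unique marker, as in Section~\ref{sec:Small}, is a standard idea from synchronizing codes \cite{Gil60}.

\section{Discounted-Sum Automata}

Positions in words are numbered from $0$, and $w_{\geq j}$ is the suffix of $w$ that starts at position $j$. Logarithms without a base are binary. Constants, including those hidden in $O$, $\Omega$ and $\Theta$, depend only on $\lambda$, unless the alphabet is said to be fixed.

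For a real $\lambda>1$, a \emph{$\lambda$-NDA} is a tuple $\A=\langle\Sigma,Q,q_{in},\delta,\gamma,\lambda\rangle$, with a finite alphabet $\Sigma$, a finite set of states $Q$, an initial state $q_{in}$, transitions $\delta\subseteq Q\times\Sigma\times Q$, and weights $\gamma:\delta\to\R$. We write $\gamma(p,\sigma,q)=\infty$ if $(p,\sigma,q)\notin\delta$. All automata are \emph{complete}: every state has a transition on every letter. If this transition is always unique, the automaton is a \emph{$\lambda$-DDA}.

A run with weights $\gamma_0,\gamma_1,\ldots$ has the value $\sum_j\gamma_j\lambda^{-j}$. For a finite or infinite word $w$, we let $\A(w)$ be the infimum of the values of the runs on $w$ from $q_{in}$. Automata are \emph{equivalent}, on finite or on infinite words, if they assign the same values to these words. By completeness, the value of an infinite word is the limit of the values of its prefixes. Hence equivalence on finite words implies equivalence on infinite words.

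For a finite word $u$, let $\Cost(q,u)$ be the least value of a run on $u$ that ends in $q$, or $\infty$ if there is none, and let
\[
\Gap(q,u)=\lambda^{|u|}\big(\Cost(q,u)-\A(u)\big).
\]
We write $\A^p$ and $\Cost^p$ when $p$ replaces the initial state.

For $n,m\geq1$ and $s\geq2$, consider the $\lambda$-NDAs over $s$ letters that have at most $n$ states and integer weights at most $m$ apart. We define $\Det_\lambda(n,m,s)$ as the least number of states that suffices for an equivalent $\lambda$-DDA for each of them, and as $\infty$ if there is no such number. Rational weights reduce to integer weights by scaling, so $m$ has the same meaning as in \cite{BH14}. The DDA may have real weights. The ones we construct have weights in $\Z[\lambda]$.

We prove upper bounds on finite words and lower bounds on infinite words, so all bounds hold under both notions of equivalence. Note that $\Det_\lambda$ is monotone in each argument; for $s$, this follows by duplicating a letter. All lower bounds use the following test.

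\begin{lem}\label{lem:Distinguish}
Let $\D$ be a $\lambda$-DDA equivalent to a $\lambda$-NDA $\A$ on infinite words. Suppose that $\D$ reaches the same state on $u$ and on $u'$, and that $\A(uz_0)=\A(u'z_0)=0$ for some infinite word $z_0$. Then $\lambda^{|u|}\A(uz)=\lambda^{|u'|}\A(u'z)$ for every infinite word $z$.
\end{lem}
\begin{proof}
If $p$ is the common state, then $\lambda^{|u|}\A(uz)=\lambda^{|u|}(\D(uz)-\D(uz_0))=\D^p(z)-\D^p(z_0)$, and likewise for $u'$.
\end{proof}

\section{Determinizability of Pisot Discounted-Sum Automata}\label{sec:Upper}

In this section and the next, $\lambda$ is a Pisot number of degree $d$, with conjugates $\lambda_1=\lambda,\lambda_2,\ldots,\lambda_d$. We put $\kappa=\prod_{i=2}^d(1-|\lambda_i|)^{-1}$, so that $\kappa=1$ when $\lambda$ is an integer.

\begin{thm}\label{thm:Upper}
Let $L\geq0$ be the least integer with $\lambda^L\geq\kappa(2m)^d/(\lambda-1)$, and let $c=\lceil\kappa m(2m)^{d-1}/(\lambda-1)\rceil$. Then
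\[
\Det_\lambda(n,m,s)\leq\min\big\{\,2^ns^L,\ (c+1)^n-c^n\,\big\}.
\]
In particular, $\Det_\lambda(n,m,s)\leq 2^n\,m^{d\log_\lambda s}\,s^{O(1)}$.
\end{thm}

We recall the construction in Subsection~\ref{sec:Construction}, and prove the theorem by counting its states in Subsection~\ref{sec:Counting}. Throughout, $\A$ is a $\lambda$-NDA with $n$ states, $s$ letters, and integer weights at most $m$ apart.

\subsection{The Construction}\label{sec:Construction}

Let $T=m\lambda/(\lambda-1)$. For $x\in[0,\infty]$, let $[x]=x$ if $x<T$, and $[x]=\infty$ otherwise. The \emph{gap vector} of a finite word $u$ is the function $G_u:q\mapsto[\Gap(q,u)]$.

The states of the deterministic automaton $\D$ are the gap vectors, and the initial one is that of the empty word. Given a state $g$ and a letter $\sigma$, let
\[
\alpha_q=\min_{p\in Q}\big(g(p)+\gamma(p,\sigma,q)\big),\qquad \alpha=\min_{q\in Q}\alpha_q .
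\]
The transition on $\sigma$ has weight $\alpha$ and leads to the vector $q\mapsto[\lambda(\alpha_q-\alpha)]$.

\begin{lem}\label{lem:Correct}
On every finite word $u$, the automaton $\D$ reaches $G_u$, and $\D(u)=\A(u)$.
\end{lem}
\begin{proof}
We use induction on $|u|$; the empty word is immediate. Let $\hat\alpha_q$ and $\hat\alpha$ be computed as above from the untruncated gaps $\Gap(p,u)$. By the definitions,
\[
\hat\alpha=\lambda^{|u|}\big(\A(u\sigma)-\A(u)\big),\qquad \Gap(q,u\sigma)=\lambda(\hat\alpha_q-\hat\alpha).
\]
Some state has gap $0$ and a transition on $\sigma$, so $\hat\alpha$ is at most the largest weight of $\A$. Hence a state $p$ with $\Gap(p,u)\geq T$ contributes only terms that are at least $\hat\alpha+T-m=\hat\alpha+T/\lambda$. Omitting these terms changes neither $\hat\alpha$ nor any $[\lambda(\hat\alpha_q-\hat\alpha)]$. So the transition from $G_u$ on $\sigma$ has weight $\hat\alpha$ and leads to $G_{u\sigma}$.
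\end{proof}

\subsection{Counting the States}\label{sec:Counting}

Let $\Delta$ be the set of all numbers $\lambda^{|x|}(\Cost(p,x)-\Cost(p',x))$, where $x$ is a finite word and both costs are finite. Put $\eta=\kappa^{-1}(2m)^{1-d}$. The first lemma is Garsia's \cite{Gar62}.

\begin{lem}\label{lem:Garsia}
Distinct elements of $\Delta$ are at least $\lambda\eta$ apart.
\end{lem}
\begin{proof}
Their difference is $\lambda P(\lambda)\neq0$, where $P$ is an integer polynomial with coefficients in $[-2m,2m]$. The norm $\prod_{i=1}^dP(\lambda_i)$ is a nonzero integer, and $|P(\lambda_i)|\leq2m/(1-|\lambda_i|)$ for $i\geq2$. Hence $|P(\lambda)|\geq\eta$.
\end{proof}

The choice of $L$ in Theorem~\ref{thm:Upper} says that $\lambda^{L+1}\eta\geq2T$. For a word $u=xy$ with $|y|=L$, define the \emph{excess} of a state $p$ by
\[
e_u(p)=\lambda^{|u|}\big(\Cost(p,x)+\lambda^{-|x|}\A^p(y)-\A(u)\big).
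\]
It measures how much a run on $u$ must lose by being in $p$ after $x$. All excesses are nonnegative, and at least one is $0$. Let $S_u=\{p\mid e_u(p)<T\}$.

\begin{lem}\label{lem:Delay}
Let $u=xy$ and $u'=x'y$, where $|y|=L$. If $S_u=S_{u'}$, then $G_u=G_{u'}$.
\end{lem}
\begin{proof}
Write $S$ for the common set. For $p,p'\in S$ we have
\[
e_u(p)-e_u(p')=\lambda^L\cdot\lambda^{|x|}\big(\Cost(p,x)-\Cost(p',x)\big)+\lambda^L\big(\A^p(y)-\A^{p'}(y)\big).
\]
The same holds for $u'$, with the same last term. Therefore
\[
\big(e_u(p)-e_u(p')\big)-\big(e_{u'}(p)-e_{u'}(p')\big)
\]
is $\lambda^L$ times a difference of two elements of $\Delta$. By Lemma~\ref{lem:Garsia}, it is either $0$ or at least $\lambda^{L+1}\eta\geq2T$ in absolute value. The four excesses lie in $[0,T)$, so it is $0$. Thus $e_u-e_{u'}$ is constant on $S$. Both functions have minimum $0$ on $S$, so they agree on $S$.

Splitting the runs on $u$ according to their state after $x$ gives
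\[
\Gap(q,u)=\min_{p\in Q}\Big(e_u(p)+\lambda^L\big(\Cost^p(q,y)-\A^p(y)\big)\Big).
\]
The second summand is nonnegative, so the states outside $S$ contribute only terms that are at least $T$. Hence $[\Gap(q,u)]$ is determined by $y$ and by the restriction of $e_u$ to $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Upper}]
By Lemma~\ref{lem:Correct}, it suffices to count the gap vectors. By Lemma~\ref{lem:Delay}, the words of length at least $L$ have at most $(2^n-1)s^L$ gap vectors. There are fewer than $s^L$ shorter words. This gives the bound $2^ns^L$, where $L\leq d\log_\lambda m+O(1)$.

The finite entries of a gap vector lie in $\Delta\cap[0,T)$. By Lemma~\ref{lem:Garsia}, this set has at most $\lceil T/(\lambda\eta)\rceil=c$ elements. Every gap vector has a zero entry, so there are at most $(c+1)^n-c^n$ of them.
\end{proof}

\section{State Complexity}\label{sec:Lower}

We now show that Theorem~\ref{thm:Upper} is optimal. Subsection~\ref{sec:Small} treats small alphabets, Subsection~\ref{sec:Rich} treats rich ones, and Subsection~\ref{sec:All} combines the two.

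\subsection{Small Alphabets}\label{sec:Small}

\begin{thm}\label{thm:Lower}
There is a constant $C$ such that for all $s\geq2$, $m\geq C$ and $n\geq C\log s$,
\[
\Det_\lambda(n,m,s)\geq2^n\,m^{d\log_\lambda s}\,s^{-C}.
\]
Hence, for fixed $s$ and all $n,m$ above a constant, $\Det_\lambda(n,m,s)=\Theta(2^nm^{d\log_\lambda s})$.
\end{thm}

We first build an automaton $\B$ with real weights, and then make its weights integers. Intuitively, $\B$ has a \emph{ring} of $N$ states that carries a subset, and $O(\log s)$ further states, arranged in \emph{tracks}, whose gaps carry a word of length $L$. A track run pays a small weight $\eps$ for each $1$-bit that it reads. After a marker, it also earns $\eps\lambda^L$ for each $1$-bit. The two cancel exactly if the input repeats itself with period $L$.

\subsubsection*{Notation}
Let $r\geq1$ be the least integer with $\lambda^r>2$, and let $h=\lceil\log s\rceil$. Fix two letters $a,b\in\Sigma$ and an injection $\Code:\Sigma\to\{0,1\}^h$ with $\Code(a)=1^h$ and $\Code(b)=0^h$.

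A \emph{track} is a pair $\tau=(i,\rho)$, with $1\leq i\leq h$ and $\rho\in\Z_r$. For an infinite word $w$, let $\Bit_\tau(w,j)$ be the $i$th bit of the code of the letter at position $j$ if $j\equiv\rho\pmod r$, and $0$ otherwise. Let
\[
\Val_\tau(w)=\sum_{j\geq0}\Bit_\tau(w,j)\lambda^{-j}.
\]
Distinct words differ in $\Val_\tau$ for some $\tau$. Indeed, take a track on which their bits differ, and let $j$ be the first position of a difference on it. The values differ by at least $\lambda^{-j}(1-1/(\lambda^r-1))>0$.

The parameters of $\B$ are an integer $N\geq1$, a real $\eps>0$, and a multiple $L$ of $r$. Put
\begin{gather*}
k=\max\{r,\,2,\,\lceil\log_s2L\rceil\},\qquad K=\lceil\lambda^2/(\lambda-1)^2\rceil,\\
W=\eps\lambda^L,\qquad F=KW,\qquad\beta=F\lambda^{-k}.
\end{gather*}
We assume that $L\geq k+2$. This holds for all $L$ above a constant that is independent of $s$.

\subsubsection*{The automaton $\B$}
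The states are two \emph{loading} states $q_{in},q'$, the ring states $p_j$ for $j\in\Z_N$, a \emph{gate} $q_g$, a sink $q_0$, and the \emph{track states} $(\tau,j,\varphi)$, where $\tau$ is a track, $j\in\Z_r$, and $\varphi\in\{\store,\wait,\chk\}$. There are $3r^2h$ track states.

The following transitions have weight $0$.
\begin{itemize}
\item From $q_{in}$, the letter $a$ leads to $q'$, and every other letter leads to $q_{in}$.
\item From $q'$, the letter $a$ leads to $q_0$ and to all states $(\tau,0,\store)$. Every other letter leads to both $q_{in}$ and $p_0$.
\item Every letter leads from $p_j$ to $p_{j+1}$, and from $q_0$ to $q_0$. The letter $a$ leads from $q_g$ to $q_g$.
\end{itemize}
In addition, $a$ leads from $p_0$ to $q_g$ with weight $-\beta$, and every letter other than $a$ leads from $q_g$ to $q_0$ with weight $F$.

Finally, consider a track $\tau=(i,\rho)$, some $j\in\Z_r$, and a letter $\sigma$. Let $\chi$ be the $i$th bit of $\Code(\sigma)$ if $j=\rho$, and $0$ otherwise. The transitions from $(\tau,j,\varphi)$ to $(\tau,j+1,\varphi')$ on $\sigma$ are as follows.
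\[
\begin{array}{l|l|l}
\varphi\to\varphi'&\text{letter}&\text{weight}\\\hline
\store\to\store&\text{any}&\eps\chi\\
\store\to\wait&\sigma=a&\eps\chi-\beta\\
\wait\to\wait&\sigma=a&\eps\chi\\
\wait\to\chk&\sigma\neq a&\eps\chi+F-W\chi\\
\chk\to\chk&\text{any}&\eps\chi-W\chi
\end{array}
\]
The automaton is complete, and it uses at most seven different weights.

Suppose that a run enters $q_g$, or enters the $\wait$ phase, at position $j$, and that exactly $\ell$ consecutive $a$'s start there, where $1\leq\ell\leq\infty$. The terms $-\beta$ and $F$ together contribute the \emph{toll}
\begin{equation}\label{eq:Toll}
F\lambda^{-j}\big(\lambda^{-\ell}-\lambda^{-k}\big).
\end{equation}
The toll is positive for $\ell<k$, zero for $\ell=k$, and negative for $\ell>k$. In this way one state detects the marker $a^k$.

\subsubsection*{The input words}
A \emph{loading word} is a word $v\in\{b,ab\}^*aa$. Each block $ab$ starts a run in $p_0$. At the end of $v$, the loading states are left for good and the tracks are entered. A \emph{$\tau$-run} is a run that enters the states of track $\tau$. On a word that starts with $v$, every other run has the value $0$ or a toll, and one of them has the value $0$.

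Let $Y$ be the set of words $y=xa^k$ of length $L$, where $x$ begins and ends with $b$ and does not contain $a^k$. In $y^\omega$, the factor $a^k$ occurs exactly at the positions congruent to $-k$ modulo $L$.

\begin{lem}\label{lem:Track}
Let $v$ be a loading word, let $y\in Y$, and let $w$ be an infinite word that starts with $yb$. For every track $\tau$, some $\tau$-run on $vw$ has the value
\[
\lambda^{-|v|}\,\eps\,\big(\Val_\tau(w)-\Val_\tau(w_{\geq L})\big).
\]
If $w$ does not contain $a^{k+1}$, then no $\tau$-run has a smaller value.
\end{lem}
\begin{proof}
We count positions within $w$ and omit the factor $\lambda^{-|v|}$. A run that stays in $\store$ has the value $\eps\Val_\tau(w)$, which is at least the stated value. A run that enters $\wait$ at position $j$, with $\ell<\infty$ as in \eqref{eq:Toll}, has the value
\[
\eps\Val_\tau(w)+F\lambda^{-j}(\lambda^{-\ell}-\lambda^{-k})-W\sum_{j'\geq j+\ell}\Bit_\tau(w,j')\lambda^{-j'}.
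\]
For $j=L-k$ we have $\ell=k$. As $r$ divides $L$, the subtracted term is then $W\lambda^{-L}\Val_\tau(w_{\geq L})=\eps\Val_\tau(w_{\geq L})$. This is the required run.

Assume that $w$ does not contain $a^{k+1}$, so that always $\ell\leq k$. If $\ell=k$, then the toll is $0$ and $j+\ell\geq L$, so the run is no cheaper than the one above. If $\ell<k$, then the toll is at least
\[
\lambda^{-j-\ell}F(1-1/\lambda)\geq\lambda^{-j-\ell}\,W\lambda/(\lambda-1),
\]
which is at least the subtracted term. So the value is at least $\eps\Val_\tau(w)$.
\end{proof}

For $y\in Y$ and $t\in\{r,2r,\ldots,L\}$, let $\pi$ be the prefix of $y^\omega$ of length $L+t$, and let $\hat y=(y^\omega)_{\geq t}$. Then $\pi\hat y=y^\omega$. The positions of $a^k$ in $\hat y$ determine $t$, so $\hat y$ determines the pair $(y,t)$.

For every $S\subseteq\Z_N$, we choose a loading word $v$ such that the ring states reachable on
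\[
u=u(S,y,t)=v\pi
\]
are exactly the $p_j$ with $j\in S$. This is possible by padding with $b$'s: we make $|u|\equiv0\pmod N$, and use one block $ab$ for each $j\in S$, placed so that it completes a prefix of length congruent to $-j$ modulo $N$.

\begin{lem}\label{lem:Values}
The word $u=u(S,y,t)$ has the following properties.
\begin{enumerate}
\item $\B(ub^\omega)=\B(u\hat y)=0$.
\item If $\Val_\tau(z)>\Val_\tau(\hat y)$ for some track $\tau$, then $\B(uz)<0$.
\item For all large enough $j$, the number $\lambda^{|u|+j}\,\B(ub^ja^\omega)$ equals $-\beta$ if $(-j\bmod N)\in S$, and is at least $-\beta/\lambda$ otherwise.
\end{enumerate}
\end{lem}
\begin{proof}
Let $z$ be an infinite word and $w=\pi z$. Since $r$ divides $L$ and $t$,
\begin{align*}
\Val_\tau(w)&=\Val_\tau(y^\omega)+\lambda^{-L-t}\big(\Val_\tau(z)-\Val_\tau(\hat y)\big),\\
\Val_\tau(w_{\geq L})&=\Val_\tau(y^\omega)+\lambda^{-t}\big(\Val_\tau(z)-\Val_\tau(\hat y)\big).
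\end{align*}
So the value in Lemma~\ref{lem:Track} is
\begin{equation}\label{eq:Compare}
\lambda^{-|v|}\,\eps\,(\lambda^{-t}-\lambda^{-L-t})\big(\Val_\tau(\hat y)-\Val_\tau(z)\big).
\end{equation}
This proves (2).

For $z=\hat y$ and for $z=b^\omega$, the word $uz$ does not contain $a^{k+1}$, since $k\geq2$ and $\pi$ starts with $b$. Hence the least value of a run outside the tracks is $0$, and the least value of a $\tau$-run is \eqref{eq:Compare}. For $z=\hat y$, the latter is $0$. For $z=b^\omega$ it is strictly positive: $\Val_\tau(b^\omega)=0$, whereas $\Val_\tau(\hat y)>0$, because $\hat y$ contains $a^k$ and $k\geq r$. This proves (1).

A $\tau$-run on $ub^ja^\omega$ agrees for $|u|+j$ steps with a $\tau$-run on $ub^\omega$. The values of the latter runs are bounded below by a positive number that does not depend on $j$. So for large $j$, all $\tau$-runs on $ub^ja^\omega$ have positive values. Any other run has a nonnegative value, unless it enters $q_g$ during the final $a^\omega$. If it does so at position $|u|+j+i$, with $i\geq0$, its value is $-\beta\lambda^{-|u|-j-i}$. The case $i=0$ is possible exactly when $p_0$ is reachable on $ub^j$, that is, when $(-j\bmod N)\in S$. This proves (3).
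\end{proof}

\begin{lem}\label{lem:RealLower}
Every $\lambda$-DDA equivalent to $\B$ on infinite words has at least $2^Ns^{L-r-3}/(4r)$ states.
\end{lem}
\begin{proof}
Let $u=u(S,y,t)$ and $u'=u(S',y',t')$ come from different triples. We show that they lead to different states, using Lemma~\ref{lem:Distinguish} with $z_0=b^\omega$, and Lemma~\ref{lem:Values}.

If $(y,t)\neq(y',t')$, then the corresponding words $\hat y$ and $\hat y'$ differ. By symmetry, we may assume that $\Val_\tau(\hat y')>\Val_\tau(\hat y)$ for some $\tau$. Then $\B(u\hat y')<0=\B(u'\hat y')$. If $S\neq S'$, take a large $j$ such that $-j\bmod N$ lies in exactly one of the two sets. Then the suffix $b^ja^\omega$ separates $u$ from $u'$.

It remains to count the triples. Since $s^k\geq2L$, at most half of the words of length $L-k-2$ contain $a^k$. So $|Y|\geq s^{L-k-2}/2$. The choice of $k$ also gives $s^k\leq2Ls^{r+1}$. Hence the number of triples is
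\[
2^N\cdot\frac Lr\cdot|Y|\ \geq\ 2^N\cdot\frac Lr\cdot\frac{s^{L-2}}{4Ls^{r+1}}\ =\ \frac{2^Ns^{L-r-3}}{4r}.\qedhere
\]
\end{proof}

\subsubsection*{Integer weights}
If $\lambda$ is an integer, we can take $\eps=1$, and the weights of $\B$ are integers of size $O(\lambda^L)$. In higher degree, we obtain a much smaller $\eps$ by cancellation between consecutive weights. This is the source of the factor $d$ in the exponent.

\begin{proof}[Proof of Theorem~\ref{thm:Lower}]
Let $\Lambda=\lambda^{1-d}\,\Z[\lambda]$. It is closed under addition and under multiplication by $\lambda$. Each $\omega\in\Lambda$ has a unique representation $\omega=\sum_{i<d}\omega^{(i)}\lambda^{-i}$ with integer \emph{coordinates} $\omega^{(i)}$.

Let $H\geq1$ be an integer. The $(H+1)^d$ elements with coordinates in $\{0,\ldots,H\}$ lie in $[0,dH]$. So two of them have a difference $\eps$ with $0<\eps\leq dH^{1-d}$, and the coordinates of $\eps$ lie in $[-H,H]$. Let $L$ be the largest multiple of $r$ with $\lambda^L\leq H^d$.

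For $0\leq j\leq L$, we have $0<\eps\lambda^j\leq dH$. The other conjugates of $\eps\lambda^j$ have modulus $O(H)$, because those of $\eps$ do and $|\lambda_i|<1$ for $i\geq2$. The coordinates of an element of $\Lambda$ are fixed linear combinations of its $d$ conjugates, by inverting a Vandermonde matrix. Hence all these $\eps\lambda^j$ have coordinates $O(H)$. It follows that all weights of $\B$ lie in $\Lambda$ and have coordinates of absolute value at most $C_1H$, for a constant $C_1$.

We define an NDA $\A$ that simulates $\B$ and remembers the weights $\omega_1,\ldots,\omega_{d-1}$ of the last $d-1$ simulated transitions. Here $\omega_i$ is the weight from $i$ steps ago, initially $0$. When simulating a transition of weight $\omega_0$, the automaton $\A$ pays the integer $\sum_{i<d}\omega_i^{(i)}$. Thus the $i$th coordinate of each weight is paid $i$ steps late, and infinite runs keep their values. So $\A$ and $\B$ are equivalent on infinite words.

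The weights of $\A$ are at most $2dC_1H$ apart. The loading and ring states of $\B$ are reached only through transitions of weight $0$, so each has one reachable copy in $\A$. Each other state has at most $7^{d-1}$ copies. Therefore $\A$ has at most $N+n_0$ reachable states, where
\[
n_0=2+7^{d-1}(2+3r^2h)=O(\log s).
\]

Now take $H=\lfloor m/(2dC_1)\rfloor$ and $N=n-n_0$. If $C$ is large enough, then $H,N\geq1$, $L\geq k+2$, and $L\geq d\log_\lambda m-O(1)$. By Lemma~\ref{lem:RealLower},
\[
\Det_\lambda(n,m,s)\geq2^{n-n_0}\,s^{L-r-3}/(4r)\geq2^n\,s^{d\log_\lambda m-O(1)}.
\]
As $s^{d\log_\lambda m}=m^{d\log_\lambda s}$, this is the claimed bound. The last assertion follows by adding Theorem~\ref{thm:Upper}.
\end{proof}

\subsection{Rich Alphabets}\label{sec:Rich}

For integral factors, the second bound of Theorem~\ref{thm:Upper} is attained exactly, over an alphabet whose size does not depend on $m$. The proof refines the constructions of \cite[Section~3.3]{BH14}.

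\begin{prop}\label{prop:Rich}
Let $\lambda\geq2$ be an integer, and let $c=\lceil m/(\lambda-1)\rceil$.
\begin{enumerate}
\item If $s\geq\lambda^n+2^n+n$, then $\Det_\lambda(n,m,s)=(c+1)^n-c^n$.
\item If $s\geq n+2$, then $\Det_\lambda(n,m,s)\geq\min(s-n-1,\lambda^{n-1})^{\lfloor\log_\lambda c\rfloor}$.
\end{enumerate}
\end{prop}
\begin{proof}
We define an NDA $\A$ on a set $Q$ of $n$ states, with three kinds of letters.
\begin{itemize}
\item For each nonempty $S\subseteq Q$, a letter $\langle S\rangle$ leads from every state to every state of $S$, with weight $0$.
\item Each function $D:Q\to\{0,\ldots,\min(\lambda-1,m)\}$ is a \emph{digit letter}. It loops on every state $q$ with weight $D(q)$.
\item For each $q\in Q$, a letter $\#_q$ loops on $q$ with weight $0$, and on every other state with weight $m$.
\end{itemize}

Consider a function $f:Q\to\{0,\ldots,c-1,\infty\}$ that takes the value $0$, and let $S$ be the set on which it is finite. Let $u_f$ be $\langle S\rangle$ followed by digit letters that spell out the numbers $f(q)$, for $q\in S$, in base $\lambda$ and most significant digit first. These letters exist since $c-1<m$. Then $\A(u_f)=0$ and $\Gap(q,u_f)=\lambda f(q)$ for all $q$.

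Repeating the all-zero digit letter after $u_f$ gives the value $0$. Moreover,
\[
\lambda^{|u_f|}\A(u_f\,\#_q^{\,\omega})=\min(\lambda f(q),T),\qquad\text{where }T=m\lambda/(\lambda-1).
\]
Since $\lambda(c-1)<T$, this value determines $f(q)$. By Lemma~\ref{lem:Distinguish}, different functions $f$ lead to different states of an equivalent DDA. Together with Theorem~\ref{thm:Upper}, this proves (1).

For (2), let $\ell=\lfloor\log_\lambda c\rfloor$. We may assume that $\ell\geq1$, and so $m\geq\lambda-1$. Keep only $\langle Q\rangle$, the letters $\#_q$, and $\min(s-n-1,\lambda^{n-1})$ digit letters that vanish on $q_{in}$, among them the all-zero one. The words that consist of $\langle Q\rangle$ and $\ell$ digit letters spell out distinct functions $f$, all with values below $\lambda^\ell\leq c$. They are separated as above.
\end{proof}

\subsection{All Alphabet Sizes}\label{sec:All}

\begin{cor}\label{cor:All}
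For every Pisot number $\lambda$, all $s\geq2$, and all $n,m$ above a constant,
\[
\log\Det_\lambda(n,m,s)=\Theta\big(n+\min(n,\log s)\cdot\log m\big).
\]
\end{cor}
\begin{proof}
For the upper bound, use the first bound of Theorem~\ref{thm:Upper} if $\log s\leq n$, and the second otherwise. For the lower bound, let $C$ be as in Theorem~\ref{thm:Lower}, and apply that theorem to $s'=\min(s,\lfloor2^{n/C}\rfloor)$ letters. It gives $\log\Det_\lambda(n,m,s)\geq n+(d\log_\lambda m-C)\log s'$, where $\log s'=\Omega(\min(n,\log s))$.
\end{proof}

We conclude with a finer estimate, which answers the question of \cite{BH14} on alphabets of size linear in $m$ and $n$.

\begin{cor}\label{cor:Linear}
Let $\lambda\geq2$ be an integer. For all $n\geq2$, all $m$ above a constant, and all $s\geq\sqrt m$,
\[
\Det_\lambda(n,m,s)=2^n\cdot\bar s^{\,\log_\lambda m\pm O(1)},\qquad\text{where }\bar s=\min(s,\lambda^{n-1}).
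\]
\end{cor}
\begin{proof}
If $\bar s=s$, the upper bound is the first bound of Theorem~\ref{thm:Upper}. Otherwise, we use $(c+1)^n-c^n\leq n(c+1)^{n-1}\leq2^n(\lambda m)^{n-1}=2^n\bar s^{\,\log_\lambda m+1}$.

For the lower bound, let $C$ be as in Theorem~\ref{thm:Lower}. If $n\geq C\log s$, that theorem applies, and $s\geq\bar s$. Assume that $n<C\log s$, so that $2^n\leq\bar s^{\,\max(C,2)}$. The number $\ell=\lfloor\log_\lambda c\rfloor$ satisfies $\log_\lambda m-2\leq\ell\leq2\log s$. As $s$ is large, $\ell(n+1)/s\leq1/2$. By Proposition~\ref{prop:Rich}(2),
\[
\Det_\lambda(n,m,s)\geq\bar s^{\,\ell}\Big(1-\frac{n+1}s\Big)^\ell\geq\frac{\bar s^{\,\ell}}2\geq2^n\,\bar s^{\,\log_\lambda m-O(1)}.\qedhere
\]
\end{proof}

\section{Nondeterminizability of Non-Pisot Discounted-Sum Automata}\label{sec:NonPisot}

The upper bound rests on the separation of gaps, which fails for all other discount factors. We use the following result.

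\begin{thm}[Feng \cite{Fen16}]\label{thm:Feng}
Let $\mu>1$ be real and let $M\geq1$ be an integer. The values $P(\mu)$, for integer polynomials $P$ with coefficients in $[-M,M]$, are dense in $\R$ if and only if $\mu<M+1$ and $\mu$ is not a Pisot number.
\end{thm}

\begin{thm}\label{thm:NonPisot}
Let $\lambda>1$ be a real number that is not a Pisot number, and let $s>\lambda$ be an integer. Then some $\lambda$-NDA with integer weights over $s$ letters has no equivalent $\lambda$-DDA.
\end{thm}
\begin{proof}
We first note that $\lambda^r$ and $\lambda^{r+1}$ cannot both be Pisot numbers. If they were, then $\lambda$ would be an algebraic integer. Every conjugate $\lambda'$ of $\lambda$ with $|\lambda'|\geq1$ would satisfy $\lambda'^r=\lambda^r$ and $\lambda'^{r+1}=\lambda^{r+1}$, and hence $\lambda'=\lambda$. So $\lambda$ would be a Pisot number.

As $s>\lambda$, we can therefore choose $r$ such that $\mu=\lambda^r$ is not a Pisot number and $s^r\geq2M+1$, where $M=\lceil\mu\rceil$. Assign digits from $\{-M,\ldots,M\}$ to the blocks in $\Sigma^r$, using every digit. Let $\A$ choose, on the first letter, between two deterministic branches. One branch always pays $0$. The other pays the digit of each block on the last letter of that block, and $0$ elsewhere. On a word whose blocks have the digits $a_0,a_1,\ldots$, the value of $\A$ is
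\[
\min\Big(0,\ \lambda^{1-r}\sum_{j\geq0}a_j\mu^{-j}\Big).
\]

By Theorem~\ref{thm:Feng}, the interval $(0,M/(\mu-1))$ contains infinitely many numbers $x=\sum_{j=0}^ta_j\mu^{t-j}$ with digits $a_j$. For each such $x$, let $u_x$ be a word whose blocks have the digits $a_0,\ldots,a_t$. Let $z_0$ and $z$ repeat blocks with the digits $0$ and $-M$, respectively. Then
\[
\A(u_xz_0)=0,\qquad\lambda^{|u_x|}\A(u_xz)=\lambda\big(x-M/(\mu-1)\big).
\]
By Lemma~\ref{lem:Distinguish}, an equivalent DDA would need a different state for every $x$.
\end{proof}

\begin{rem}\label{rem:TDS}
The case $s<\lambda$ meets a known obstacle. Let $\lambda>2$ be a nonintegral rational, and suppose that all $\lambda$-NDAs with rational weights over $\{0,1\}$ are determinizable. Write $\Val(w)=\sum_jw_j\lambda^{-j}$, which is injective on $\{0,1\}^\omega$. For a word $w$ with a rational value $t$, consider the NDA that computes $\min(0,\Val(\cdot)-t)$. Lemma~\ref{lem:Distinguish}, with $z_0=1^\omega$ and $z=0^\omega$, shows that there are only finitely many numbers $\Val(w_{\geq j})$. So $w$ is eventually periodic. The target discounted-sum problem for these factors and the weights $0,1$ would thus reduce to its eventually periodic case, which is solved in \cite{BHO15}. The general case is open.
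\end{rem}

\section{Conclusion}

Over a fixed alphabet, the states and the weights of an NDA contribute independent factors to the cost of determinization: $2^n$ and $m^{d\log_\lambda s}$. A blow-up of $m^{\Omega(n)}$, for unbounded $m$, requires exponentially many letters. The improved bound holds for the gap construction itself, provided that only reachable states are generated, so it carries over to the algorithms that use it. For instance, for a fixed integral factor and a fixed alphabet, NDAs on infinite words can be compared in time $2^{O(n)}$ times a polynomial in the largest absolute weight, since DDAs can be compared in polynomial time \cite{CDH10}.

Two questions remain. Our bounds match up to a constant factor for every fixed alphabet once $n$ and $m$ exceed a constant, but the precise dependency of these constants on $s$ is unknown. For non-Pisot factors, it is open whether determinization can always be rescued by restricting to fewer than $\lambda$ letters, already for $\lambda=\frac52$ and two letters.

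\end{document}
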